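# Universal representations of braid groups on four or more strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berceanu and Papadima showed that universal representations of the braid group $B_3$ correspond to semi-associators. We show that for each $n\ge4$ those of $B_n$ correspond to Drinfeld associators. More generally, we classify all multiplicative universal Vassiliev invariants of a single braid group or pure braid group on at least four strands, assuming no compatibility with coproducts, cabling or inclusions. We also determine all automorphisms of the completed group algebra of the pure mapping class group of a sphere with at least five punctures.

## 1. Introduction

Let $K$ be a field of characteristic zero. The graded Lie algebra $\mathfrak t_n$ has generators $t_{ij}=t_{ji}$ ($1\le i\ne j\le n$) of degree one, and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The element $c=\sum_{i<j}t_{ij}$ is central. Hats denote degree completions, and $O(d)$ denotes terms of degree at least $d$. Put
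$$\mathcal A_n=\widehat U(\mathfrak t_n),\qquad \mathcal E_n=\mathcal A_n\rtimes K[\Sigma_n],\qquad s_i=(i,i+1).$$
Let $\sigma_i$ and $\alpha_{ij}$ be the standard generators of $B_n$ and of the pure braid group $P_n$. Thus $\alpha_{i,i+1}=\sigma_i^2$, and all the $\alpha_{ij}$ are conjugate in $B_n$.

An *associator* is a group-like series $\Phi(X,Y)$ without linear term that satisfies the duality, hexagon and pentagon equations, normalized as in [BP, Definition 3.1]. Dropping the pentagon gives a *semi-associator*. An associator defines Drinfeld's representation
$$\rho_\Phi(\sigma_i)=\Phi_i^{-1}e^{t_{i,i+1}/2}s_i\,\Phi_i,\qquad \Phi_i=\Phi\Big(\sum_{j<i}t_{ji},\,t_{i,i+1}\Big).\tag{1}$$

A homomorphism $\rho:B_n\to\mathcal E_n^\times$ is a *universal representation* if
$$\rho(\sigma_i)=v_is_i,\qquad v_i\in\exp\widehat{\mathfrak t}_{i+1},\qquad v_i=1+\tfrac12t_{i,i+1}+O(2).$$
These are the axioms (E), ($\Sigma$), (S), (N) of [BP] for the restrictions of $\rho$ to $B_2\subset\dots\subset B_n$.

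We also use two much weaker notions, which are the multiplicative universal Vassiliev invariants.

* An *expansion of $P_n$* is a homomorphism $Z:P_n\to\mathcal A_n^\times$ with $Z(\alpha_{ij})=1+t_{ij}+O(2)$.
* An *expansion of $B_n$* is a homomorphism $\rho:B_n\to\mathcal E_n^\times$ with $\rho(\sigma_i)=s_i+O(1)$ and $\rho(\sigma_i^2)=1+t_{i,i+1}+O(2)$.

Finally, the sphere braid Lie algebra $\mathfrak p_m$ has generators $x_{ij}=x_{ji}$ ($1\le i\ne j\le m$), and relations $\sum_{j\neq i}x_{ij}=0$ and $[x_{ij},x_{kl}]=0$ for distinct indices. Put $U_m=U(\mathfrak p_m)$.

### Previous results

* Berceanu and Papadima [BP, Theorem 1.1] gave a bijection between semi-associators and universal representations of $B_3$.
* By Drinfeld [D] and Bar-Natan [BN], associators classify expansions of the whole tower of parenthesized braids that respect cabling and the coproduct.
* Ihara [I2] identified the Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}_1$, for $m\ge5$, with the outer derivations of $\mathfrak p_m$ that are both $\Sigma_m$-invariant and *special*, meaning that $Dx_{ij}\in[x_{ij},\mathfrak p_m]$.
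* Enriquez and Furusho [EF] recently characterized $\mathfrak{grt}_1$ by special derivations of $\mathfrak t_3$ that extend to $\mathfrak t_4$ compatibly with two prescribed embeddings.
* For profinite groups, Hoshi, Minamide and Mochizuki [HMM] computed the outer automorphism groups of the genus zero pure mapping class groups. Minamide and Nakamura [MN] did so for braid groups. These results concern automorphisms of groups, not of group algebras.

### New results

**Theorem A.** *For every $n\ge4$, the map $\Phi\mapsto\rho_\Phi$ is a bijection from associators over $K$ to universal representations of $B_n$.*

In particular, every universal representation of $B_4$ extends uniquely to one of $B_n$. By [BP, Theorem 4.3 and Remark 4.8], a semi-associator satisfies the pentagon exactly when its representation of $B_3$ extends to a universal representation of $B_4$.

The main theorem drops the axioms (E), ($\Sigma$) and (S). Let $R=K[[c]]$. For $\mu\in1+cR$ and an associator $\Phi$ with coefficients in $R$, define $\rho_{\mu,\Phi}$ by substituting $\mu t_{ij}$ for $t_{ij}$ in (1). Coefficients are read as central elements of $\mathcal E_n$.

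**Theorem B.** *Let $n\ge4$.*

1. *The expansions of $P_n$ are exactly the maps*
$$\alpha\longmapsto\chi(\alpha)\,g\,\rho_{\mu,\Phi}(\alpha)\,g^{-1},$$
*where $\mu,\Phi$ are as above, $\chi:P_n\to1+c^2R$ is a character, and $g=1+O(1)\in\mathcal A_n$.*
2. *The expansions of $B_n$ are exactly the maps*
$$\sigma_i\longmapsto\nu\,g\,\rho_{\mu,\Phi}(\sigma_i)\,g^{-1},$$
*where $\mu,\Phi$ are as above, $\nu\in1+c^2R$, and $g=1+O(1)\in\mathcal E_n$.*
3. *The data $\mu,\Phi,\chi,\nu$ are unique, and $g$ is unique up to $1+cR$. If $P_n$ is mapped into $\exp\widehat{\mathfrak t}_n$, then $\mu,\chi,\nu$ equal $1$, $\Phi$ has coefficients in $K$, and $g$ can be chosen in $\exp\widehat{\mathfrak t}_n$.*

So modulo $c$, every expansion is conjugate to a Drinfeld representation. The bound on $n$ is sharp. Since $P_3\cong F_2\times\mathbb Z$, it has an expansion with $\alpha_{12}\mapsto1+t_{12}$, and abelianizing shows that this is not of the stated form.

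The key step removes both of Ihara's hypotheses and passes to the enveloping algebra. Write $\mathfrak g=\mathfrak{grt}_1$ and $\mathrm{GRT}(K)=K^\times\ltimes\exp\widehat{\mathfrak g}$. Let $HH^1(U_m)_d$ be the space of derivations of $U_m$ raising degree by $d$, modulo inner ones.

**Theorem C.** *Let $m\ge5$.*

1. *For all $d\ge1$, $HH^1(U_m)_d\cong\mathfrak g_d$.*
2. *For filtered automorphisms, $\operatorname{Out}(\widehat U_m)\cong\operatorname{Out}(\widehat{\mathfrak p}_m)\cong\mathrm{GRT}(K)\times\Sigma_m$.*

Here $\widehat U_m$ is regarded only as an associative algebra. It is isomorphic to the completed group algebra of the pure mapping class group $P_{m-1}/\text{centre}$. By the recent proof of the Deligne–Drinfeld conjecture (Brown and OpenAI; see [W]), $\mathfrak g$ is free on one generator in each odd degree at least $3$. We do not use this.

Several ideas have precedents. The Lie algebra version of Lemma 2(a) is [I1, Proposition 3.3.1], and a Lie algebra version of Lemma 2(b) for $\mathfrak t_4$ appears in [EF]. Comparing conjugating elements around a pentagon and inducting by forgetting points go back to [I1, I2]; see also [HS]. Applying forgetful maps to the pentagon is used in [F].

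## 2. Background

We use the following standard facts. For (F1), (F2) and (F4), see [I1, I2, Ko].

**(F1)** The map $t_{ij}\mapsto x_{ij}$ induces $\mathfrak t_n/Kc\cong\mathfrak p_{n+1}$. For $n\geq3$, the generators other than $t_{13}$ generate a complement to $Kc$ containing $[\mathfrak t_n,\mathfrak t_n]$. We identify this complement with $\mathfrak p_{n+1}$, so that $U(\mathfrak t_n)=U_{n+1}[c]$.

**(F2)** Define $\mathfrak p_I$ and $U_I$ in the same way for any index set $I$. The forgetful map $\pi_I:\mathfrak p_m\to\mathfrak p_I$ kills the $x_{ij}$ with $\{i,j\}\not\subset I$. The kernel of forgetting the single point $i$ is free on any $m-2$ of the elements $x_{ij}$. In particular, $\mathfrak p_4$ is free on $x_{12}=x_{34}$ and $x_{23}=x_{14}$. Similarly, $\mathfrak t_n$ is the semidirect product of $\mathfrak t_{n-1}$ and an ideal free on the $t_{in}$.

**(F3)** By Poincaré–Birkhoff–Witt (PBW), $U(\mathfrak a)\cap U(\mathfrak b)=U(\mathfrak a\cap\mathfrak b)$ for subalgebras of a graded Lie algebra $\mathfrak l$. There is also a graded $\operatorname{ad}$-equivariant projection $\operatorname{pr}:U(\mathfrak l)\to\mathfrak l$. So if $x$ and $[x,u]$ lie in $\mathfrak l$, then $[x,u]=[x,\operatorname{pr}u]$.

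**(F4)** The associated graded algebra of $K[P_n]$ for the augmentation filtration is $U(\mathfrak t_n)$, with $\alpha_{ij}-1$ corresponding to $t_{ij}$. Hence every expansion extends to a filtered isomorphism $\widehat{K[P_n]}\to\mathcal A_n$.

**(F5)** ([D, §5], [I2].) The space $\mathfrak g$ consists of the Lie polynomials $\psi(X,Y)$ without linear term such that
$$\psi(X,Y)+\psi(Y,X)=0,$$
$$\psi(X,Y)+\psi(Y,-X-Y)+\psi(-X-Y,X)=0,$$
$$\sum_{j\in\mathbb Z/5}\psi(x_{j,j+1},x_{j+1,j+2})=0\quad\text{in }\mathfrak p_5.$$
Its bracket corresponds to the commutator of the derivations
$$\delta_\psi:\quad X\mapsto0,\qquad Y\mapsto[Y,\psi].$$
Rational associators exist. For $\psi\in\mathfrak g_e$ there is a linear operator $L_\psi$ on series in $X,Y$, homogeneous of degree $e$, with the following properties: $L_\psi1=\psi$, and $\exp(rL_\psi)$ preserves associators for every scalar $r$. This and formula (1) apply with coefficients in $R$, since $R$ embeds in the field $K((c))$.

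## 3. Derivations are automatically special

Call a degree-one operator $\delta$ on a nonnegatively graded vector space *split* if its kernel has a graded $\delta$-stable complement.

**Lemma 1.**

(a) *If $\delta$ is split on $M$ and on $N$, then $\delta\otimes1+1\otimes\delta$ is split on $M\otimes N$, with kernel $\ker\delta\otimes\ker\delta$.*

(b) *If $a$ is a free generator of a free associative algebra, then $\operatorname{ad}a$ is split with kernel $K[a]$.*

*Proof.* (a) If $\delta$ is injective on $M'$, then the sum is injective on $M'\otimes N$: consider the component of highest $M'$-degree. Apply this to the complements in both factors.

(b) The words involving another letter span the direct sum of the spaces $K[a]wK[a]$, where $w$ begins and ends with letters other than $a$. Each is a polynomial ring $K[a',a'']$, on which $\operatorname{ad}a$ is multiplication by $a'-a''$. ∎

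Let $\mathfrak c_{ij}\subset\mathfrak p_m$ be generated by the $x_{kl}$ with $k,l\notin\{i,j\}$. Suppose $m\ge5$ and put $a=x_{12}$. The linear relations give $a=\sum_{3\le k<l}x_{kl}$. Forgetting the point $1$ and using (F1), we obtain
$$\mathfrak c_{12}=Ka\oplus\mathfrak s,\qquad \mathfrak s\xrightarrow{\ \sim\ }\mathfrak p_{\{2,\dots,m\}},$$
where $\mathfrak s$ is generated by the $x_{kl}$ with $k,l\ge3$ other than $x_{35}$. Consequently
$$U_m=T\otimes U(\mathfrak s)\tag{2}$$
as $\operatorname{ad}\mathfrak c_{12}$-modules, where $T$ is the free algebra generated by any $m-2$ of the $x_{1j}$.

Given distinct $k,l\ge3$, choose $r\notin\{1,2,k,l\}$ and use the free generators $x_{1j}$ with $j\ne r$. Then $T$ is a free product $A*A'$, where $A'=K\langle x_{1k},x_{1l}\rangle$ and $A$ is generated by the remaining letters, including $a$. The relations give
$$\operatorname{ad}x_{kl}|_A=0,\qquad \operatorname{ad}x_{kl}|_{A'}=-\operatorname{ad}b,\qquad b=x_{1k}+x_{1l}.\tag{3}$$

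**Lemma 2.**

(a) *For $m\ge4$, $\operatorname{ad}x_{ij}$ is split on $U_m$ with kernel $U(\mathfrak c_{ij})$. The centre of $U_m$ is $K$.*

(b) *For $m\ge5$ and $k,l\ge3$, we have $U(\mathfrak c_{12})\cap[x_{kl},U_m]=[x_{kl},U(\mathfrak c_{12})]$.*

(c) *For $m\ge5$, the map $\pi_{\{1,\dots,5\}}$ is injective on the centralizer in $U_m$ of $\{x_{kl}:k,l\ge4\}$.*

*Proof.* (a) The first claim follows from Lemma 1(b), together with (2) when $m\ge5$. By (F3), the centre of $U_m$ is $U(\bigcap\mathfrak c_{ij})$. The intersection is central in $\mathfrak p_m$, and $\mathfrak p_m$ has zero centre by (F2) and induction.

(b) Let $T'$ be the ideal of $T$ generated by the chosen letters other than $a$. By (3), both summands of $U_m=U(\mathfrak c_{12})\oplus(T'\otimes U(\mathfrak s))$ are stable under $\operatorname{ad}x_{kl}$.

(c) The centralizer is $U(\mathfrak z)$, where $\mathfrak z=\bigcap_{k,l\ge4}\mathfrak c_{kl}$. On $\mathfrak c_{km}$, forgetting $m$ has kernel $Kx_{km}$. For $m\ge6$, its kernel on $\mathfrak z$ therefore lies in $Kx_{4m}\cap Kx_{5m}=0$. So $U(\mathfrak z)$ embeds in the corresponding centralizer for $m-1$, and we conclude by induction. ∎

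**Proposition 3.** *Let $m\ge5$, and let $D$ be a derivation of $U_m$ of degree $d\ge0$. If $d=0$, then $D$ multiplies all generators by one scalar. If $d\ge1$, then $Dx_{ij}\in[x_{ij},U_m]$ for all $i,j$.*

*Proof.* Put $Q=T/[a,T]$, and let $\xi$ be the class of $Da$ in
$$U_m/[a,U_m]=Q\otimes U(\mathfrak s).$$
Fix $k,l\ge3$ and put $\delta=\operatorname{ad}x_{kl}$. Applying $D$ to $[a,x_{kl}]=0$ gives $\delta\xi=0$.

Writing $A_+,A'_+$ for the positive degree parts, we have
$$T=A\oplus\bigoplus_{q\ge1}A\otimes A'_+\otimes(A_+\otimes A'_+)^{\otimes(q-1)}\otimes A.$$
On the $q$-th summand, $\operatorname{ad}a$ involves only the two outer factors, while $\delta$ involves only the factors $A'_+$. Thus
$$Q=A/[a,A]\oplus\bigoplus_{q\ge1}V_q\otimes(A'_+)^{\otimes q},$$
where $\delta$ is zero on $A/[a,A]$ and on the graded spaces $V_q$.

By (3) and Lemma 1, $\delta$ is split on $Q$, and its kernel $Q_{kl}$ is the image of $A*K[b]$. Since $\sum_jx_{1j}=0$, this last algebra is generated by all the $x_{1j}$ with $j\ne k,l$.

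By Lemma 2(a), $\delta$ is also split on $U(\mathfrak s)\cong U_{m-1}$. Hence $\xi\in Q_{kl}\otimes\ker(\delta|_{U(\mathfrak s)})$. Intersect over all $k,l\geq 3$. Since the centre of $U_{m-1}$ is $K$, we obtain $\xi\in\bigcap Q_{kl}\otimes1$.

Now use the letters $x_{12},\dots,x_{1,m-1}$ to give $T$ and $Q$ a multigrading. For $3\le k<m$, the subspace $Q_{km}$ is the part of degree zero in $x_{1k}$. So $\xi$ is the class of a multiple of $a^{d+1}$. By symmetry, there are scalars $\lambda_{ij}=\lambda_{ji}$ with
$$Dx_{ij}\in\lambda_{ij}x_{ij}^{d+1}+[x_{ij},U_m].$$

Apply $D$ to $\sum_jx_{ij}=0$ and abelianize. This gives $\sum_j\lambda_{ij}x_{ij}^{d+1}=0$ in a polynomial ring where, for fixed $i$, the only linear relation among the $x_{ij}$ is that their sum vanishes. If $d=0$, all the $\lambda_{ij}$ are equal. If $d\ge1$, eliminate $x_{ij}$ and take the coefficient of a mixed monomial to get $\lambda_{ij}=0$. ∎

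A derivation $D$ of positive degree therefore preserves the kernel of each $\pi_I$. We write $D_I$ for the induced derivation of $U_I$.

## 4. Five points

**Proposition 4.** *Let $D$ be a derivation of $U_5$ of degree $d\ge1$. After subtracting an inner derivation, there is $\psi\in\mathfrak g_d$ such that $D_{\{2,3,4,5\}}=\delta_\psi$, where $X=x_{45}$ and $Y=x_{34}$, and such that $D=0$ if $\psi=0$.*

*Proof.* With indices in $\mathbb Z/5$, put
$$(a_0,a_1,a_2,a_3,a_4)=(x_{12},x_{34},x_{51},x_{23},x_{45}).$$
These form a basis in degree one. Consecutive elements commute, and the relabelling $j\mapsto j+2$ rotates the list. By Lemma 2(a), the centralizer of $a_i$ is $K[a_i]\otimes K\langle a_{i-1},a_{i+1}\rangle$.

*Step 1: $D$ is inner on each consecutive pair.* By Proposition 3, $Da_i=[a_i,v]$ for some $v$. The element $Da_{i+1}-[a_{i+1},v]$ commutes with $a_i$ and lies in $[a_{i+1},U_5]$. By Lemma 2(b), it equals $[a_{i+1},v']$ with $v'$ commuting with $a_i$. We obtain $u_i=v+v'$ of degree $d$ such that
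$$Da_i=[a_i,u_i],\qquad Da_{i+1}=[a_{i+1},u_i].$$
The difference $u_i-u_{i-1}$ commutes with $a_i$. Hence there are $F_i\in K[z]\otimes K\langle X,Y\rangle$ with
$$u_i-u_{i-1}=F_i(a_i;a_{i-1},a_{i+1}),\qquad \sum_iF_i(a_i;a_{i-1},a_{i+1})=0.\tag{4}$$

*Step 2: we may assume that each $F_i$ vanishes on commuting arguments.* We are free to add to $u_i$ a polynomial of degree $d$ in $a_i,a_{i+1}$.

Fix a commutative monomial of degree $d$ in the $a_j$, with support $S\subset\mathbb Z/5$. Let $\epsilon_i$ be its coefficient in the abelianization of $u_i$. By (4), $\epsilon_i=\epsilon_{i-1}$ unless $S\subset\{i-1,i,i+1\}$. Up to rotation there are three cases.

* If $S=\{0\}$, then $\epsilon_1=\epsilon_2=\epsilon_3$, and we can adjust $\epsilon_4$ and $\epsilon_0$ freely.
* If $S=\{0,1\}$, then $\epsilon_1=\dots=\epsilon_4$, and we can adjust $\epsilon_0$ freely.
* If $S$ contains two nonadjacent indices, then at least four of the five equalities hold, so all the $\epsilon_i$ agree.

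So we can give all the $u_i$ the same abelianization, as required. Subtracting $[\,\cdot\,,u_4]$ from $D$, we may also assume $u_4=0$.

*Step 3: the five $F_i$ coincide.* Forgetting the point $1$ sends $(a_0,\dots,a_4)$ to $(0,Y,0,X,X)$. Adding central elements to the images of a basis of degree one again gives a homomorphism. So, with $p,q,r$ central variables, there is a homomorphism
$$(a_0,\dots,a_4)\longmapsto(p,\,Y,\,q,\,X+r,\,X).$$
Apply it to the sum in (4). The terms $i=1,3,4$ have commuting arguments and vanish. The remaining two terms, together with the rotated versions of this argument, give
$$F_i(p;X,Y)=-F_{i+2}(q;Y,X+r)\qquad\text{for all }i.$$
Thus each $F_i$ is independent of its first argument, and $F_{i+4}=F_i$. All the $F_i$ therefore equal one polynomial $\psi(X,Y)$. It is antisymmetric, and it is unchanged when a central element is added to either argument. Equation (4) becomes the five-term relation of (F5). If $\psi=0$, then all the $u_i$ vanish and $D=0$.

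*Step 4: $\psi$ is a Lie polynomial.* Forgetting the point $2$ sends $(a_0,\dots,a_4)$ to $(0,Y',Y',0,X')$. Adding the two forgetful Lie homomorphisms gives a map to $K\langle X,Y\rangle\otimes K\langle X',Y'\rangle$:
$$(a_0,\dots,a_4)\longmapsto(0,\,Y+Y',\,Y',\,X,\,X+X').$$
Under it, the sum in (4) becomes
$$\psi(X+X',Y+Y')+\psi(Y+Y',X)+\psi(Y',X+X')=0.$$
Primed and unprimed letters commute. So by Step 3,
$$\psi(X+X',Y+Y')=\psi(X,Y)+\psi(X',Y').$$
Thus $\psi$ is primitive, hence a Lie polynomial. It has no linear term by Step 2. All the $u_i$ lie in $\mathfrak p_5$, so $D$ preserves $\mathfrak p_5$.

*Step 5: the three-term relation.* We may assume $d\ge2$. Let $z,x$ be two of the generators $x_{ij}$ with disjoint indices. By Step 1 and (F3), there is $u(z,x)\in\mathfrak p_5$ of degree $d$ with $D=[\,\cdot\,,u(z,x)]$ on both $z$ and $x$. It is unique, because their common centralizer in $\mathfrak p_5$ is $Kz+Kx$.

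These elements have zero abelianization, so Step 3 applies to them for every cyclic ordering of the five points. Each ordering gives an antisymmetric polynomial $\psi'$ with
$$u(z,y)-u(z,x)=\psi'(x,y)\tag{5}$$
whenever $x,z,y$ are consecutive in its list $(a_i)$.

Two orderings that differ by exchanging adjacent points share such a triple. For example, exchanging $1$ and $2$ preserves $x_{45},x_{12},x_{34}$. Hence $\psi'=\psi$ for every ordering. Taking $z=x_{12}$ and adding three instances of (5) gives
$$\psi(x_{45},x_{34})+\psi(x_{34},x_{35})+\psi(x_{35},x_{45})=0.$$
Forgetting the point $1$ yields the three-term relation. So $\psi\in\mathfrak g_d$. ∎

We also note that
$$\delta_\psi\text{ is inner on }K\langle X,Y\rangle\text{ only if }\psi=0\qquad(\psi\in\mathfrak g_d).\tag{6}$$
Indeed, if $\delta_\psi=[\,\cdot\,,u]$ with $u$ of degree $d$, then $u\in KX^d$ and $\psi-u\in KY^d$. Both vanish because $\psi$ has zero abelianization.

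## 5. More points

**Proposition 5.** *Let $m\ge5$, and let $D$ be a derivation of $U_m$ of degree $d\ge1$. If $D_I$ is inner for one four-element set $I$, then $D$ is inner.*

*Proof.* For $m=5$, use Proposition 4 and (6). Let $m\ge6$ and argue by induction. Applying the five-point case repeatedly, changing one element of $I$ at a time, shows that $D_J$ is inner for every five-element set $J$.

By Proposition 3 we may assume $Da=0$, where $a=x_{12}$. Then $D$ preserves the centralizer $U(\mathfrak c_{12})=U(\mathfrak s)[a]$. By Lemma 2(b), $Dx_{kl}\in[x_{kl},U(\mathfrak c_{12})]$ for $k,l\ge3$. Hence
$$D|_{U(\mathfrak s)}=\sum_{j=0}^{d-1}a^jD^{(j)},$$
where each $D^{(j)}$ is a derivation of $U(\mathfrak s)\cong U_{\{2,\dots,m\}}$ of positive degree.

The inner derivation $D_{\{1,\dots,5\}}$ kills $a$. It is therefore given by an element $\sum_j a^jw_j$ with $w_j\in K\langle x_{34},x_{45}\rangle$. Comparing powers of $a$ shows that each $D^{(j)}_{\{2,3,4,5\}}$ is inner. By induction, each $D^{(j)}$ is inner. After subtracting an inner derivation, we may thus assume $D(\mathfrak c_{12})=0$.

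Let $J=\{1,2,j,k,l\}$. An element of degree $d$ defining $D_J$ centralizes $\pi_J(\mathfrak c_{12})$. By Lemma 2(a) it equals $\lambda_Ja^d$ for a scalar $\lambda_J$. Consider
$$Dx_{1j}-\lambda_J[x_{1j},a^d].$$
It is killed by $\pi_J$. It also commutes with every $x_{k'l'}$ with $k',l'\notin\{1,2,j\}$, because $Dx_{k'l'}=0$. By Lemma 2(c), after relabelling, it is zero.

Since $[x_{1j},a^d]\ne0$, two such sets $J$ sharing a point other than $1,2$ have the same $\lambda_J$. So all the $\lambda_J$ equal one scalar $\lambda$. Then $D=[\,\cdot\,,\lambda a^d]$ on $\mathfrak c_{12}$ and on all the $x_{1j}$, and these generate $U_m$. ∎

Take $I=\{1,2,3,m\}$, $X=x_{12}$ and $Y=x_{23}$. Apply Proposition 4, after relabelling, to a five-element set containing $I$. Together with (6), it gives a unique $\psi(D)\in\mathfrak g_d$ such that $D_I-\delta_{\psi(D)}$ is inner. By Proposition 5, we obtain an injection
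$$HH^1(U_m)_d\hookrightarrow\mathfrak g_d,\qquad [D]\mapsto\psi(D).\tag{7}$$

## 6. Expansions of pure braid groups

Fix $n\ge4$ and put $m=n+1$. Suppose that two expansions of $P_n$ satisfy
$$Z'(\alpha_{ij})-Z(\alpha_{ij})=w_{ij}+O(d+2),$$
with $w_{ij}$ homogeneous of degree $d+1$ and $d\ge1$. By (F4), $Z'\circ Z^{-1}$ is an automorphism of $\mathcal A_n$ whose difference from the identity raises the filtration by $d$. The leading term of that difference is a derivation $D$ of $U(\mathfrak t_n)$ with $Dt_{ij}=w_{ij}$. We say that $Z'$ *differs from $Z$ by $D$ at order $d$*.

**Lemma 6.** *For $\psi\in\mathfrak g_e$ there is a derivation $D_\psi$ of $\mathfrak t_n$ with*
$$D_\psi c=D_\psi t_{12}=0,\qquad D_\psi t_{23}=[t_{23},\psi(t_{12},t_{23})],$$
*such that, for all $\mu$, $\Phi$ and $k\ge0$, replacing $\Phi$ by $\exp(c^kL_\psi)\Phi$ changes $\rho_{\mu,\Phi}$ by $c^kD_\psi$ at order $k+e$.*

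*Proof.* Let $\rho,\rho'$ be the old and new representations. Put $d=k+e$ and $\psi_i=\psi(\sum_{j<i}t_{ji},t_{i,i+1})$. By (1),
$$\rho'(\sigma_i)\rho(\sigma_i)^{-1}=1+c^k(s_i\psi_is_i-\psi_i)+O(d+1).$$
Also, $\rho'(\sigma_i^2)$ is obtained from $\rho(\sigma_i^2)$ by conjugating with an element $1-c^k\psi_i+O(d+1)$.

Each $\alpha_{ij}$ is a conjugate of $\sigma_i^2$. So $\rho'(\alpha_{ij})$ is obtained from $\rho(\alpha_{ij})$ by conjugating with $1+c^k\ell_{ij}+O(d+1)$, where $\ell_{ij}$ is a signed sum of permuted copies of $\psi_1,\dots,\psi_{n-1}$. The element $\ell_{ij}\in\mathfrak t_n$ does not depend on $\mu$, $\Phi$ or $k$.

The change at order $d$ is therefore $t_{ij}\mapsto c^k[\ell_{ij},t_{ij}]$. The case $k=0$ defines $D_\psi$. We have $\ell_{12}=0$ and $\ell_{23}=-\psi(t_{12},t_{23})$. Finally, $D_\psi c$ is a central element of $[\mathfrak t_n,\mathfrak t_n]\subset\mathfrak p_m$, so it vanishes. ∎

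The derivation $D_\psi$ preserves $\mathfrak p_m$, and (7) sends its class to $\psi$. So (7) is bijective. **This proves Theorem C(1).**

**Lemma 7.** *Every derivation $D$ of $U(\mathfrak t_n)$ of degree $d\ge1$ has the form*
$$Dt_{ij}=\kappa_{ij}c^{d+1}+\lambda c^dt_{ij}+\sum_{k=0}^{d-1}c^kD_{\psi^{(k)}}t_{ij}+[u,t_{ij}],\tag{8}$$
*with $\kappa_{ij},\lambda\in K$, $\psi^{(k)}\in\mathfrak g_{d-k}$, and $u$ of degree $d$. If $D$ preserves $\mathfrak t_n$, then $D=D_{\psi^{(0)}}+[u,\,\cdot\,]$ with $u\in\mathfrak t_n$.*

*Proof.* The centre of $U_m[c]$ is $K[c]$, so $Dc\in Kc^{d+1}$. Write $D|_{U_m}=\sum_{k=0}^{d+1}c^kD^{(k)}$, where $D^{(k)}$ is a derivation of $U_m$ of degree $d-k$.

The derivation $D^{(d+1)}$ sends generators to scalars. Proposition 3 describes $D^{(d)}$. For $k<d$, the isomorphism (7) shows that $D^{(k)}$ is some $D_{\psi^{(k)}}$ plus an inner derivation. This gives (8).

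If $D$ preserves $\mathfrak t_n$, then $D\mathfrak t_n\subset[\mathfrak t_n,\mathfrak t_n]\subset\mathfrak p_m$. So $Dc=0$ and only $k=0$ occurs. By (F3), we may take $u\in\mathfrak t_n$. ∎

**Proof of Theorem B for $P_n$.** The stated formula clearly defines an expansion.

*Existence.* Let $Z$ be an expansion. We construct expansions $Z_d=\chi\,g\rho_{\mu,\Phi}g^{-1}$ with $Z(\alpha_{ij})-Z_d(\alpha_{ij})=O(d+1)$. For $d=1$, take a rational associator and $\chi=\mu=g=1$.

Suppose that $Z$ differs from $Z_d$ by $D$ at order $d$, and write $D$ as in (8). Make the following changes:

* multiply $\chi(\alpha_{ij})$ by $1+\kappa_{ij}c^{d+1}$, which is allowed because $P_n^{\mathrm{ab}}$ is free abelian on the $\alpha_{ij}$;
* add $\lambda c^d$ to $\mu$;
* apply the operators $\exp(c^kL_{\psi^{(k)}})$ to $\Phi$;
* replace $g$ by $e^ug$.

These change $Z_d$ at order $d$ by the four terms of (8), the third by Lemma 6. They cause no change at lower order. The result is $Z_{d+1}$.

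At stage $d$ all the data change only in total degree at least $d$, where $c$ has degree one. So the data converge. The associator equations pass to the limit, and the limit expansion is $Z$.

Suppose that $Z$ and $Z_d$ take values in $\exp\widehat{\mathfrak t}_n$. Then $Dt_{ij}$ is the degree $d+1$ term of $\log Z(\alpha_{ij})-\log Z_d(\alpha_{ij})$, so $D$ preserves $\mathfrak t_n$. By the last part of Lemma 7, the construction keeps $\chi=\mu=1$, keeps $\Phi$ over $K$, and keeps $g\in\exp\widehat{\mathfrak t}_n$.

*Uniqueness.* Suppose that $\chi\,g\rho_{\mu,\Phi}g^{-1}=\chi'\rho_{\mu',\Phi'}$ on $P_n$. Abelianizing gives
$$\chi(\alpha_{ij})e^{\mu t_{ij}}=\chi'(\alpha_{ij})e^{\mu't_{ij}}.$$
Since $c$ and $t_{ij}$ are independent variables, $\chi=\chi'$ and $\mu=\mu'$.

Forget all but the first three strands. The target is $\mathcal A_3\cong R\langle\langle X,Y\rangle\rangle$, where $X=\mu t_{12}$, $Y=\mu t_{23}$, and $c$ maps to $t_{12}+t_{13}+t_{23}$. Let $h$ be the image of $g$. Evaluating on $\sigma_1^2$ and $\sigma_2^2$ shows that $h$ commutes with $X$ and that $\Phi'h\Phi^{-1}$ commutes with $Y$. Hence
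$$h\in R[[X]],\qquad \Phi'h\Phi^{-1}\in R[[Y]].$$
The two series have the same abelianization, so they equal the same unit of $R$. Thus $\Phi'=\Phi$. By (F4), $g$ is then central in $\mathcal A_n$, so $g\in1+cR$. ∎

## 7. Expansions of braid groups

For $s\in\Sigma_n$, let $\mathfrak t_n$ act by commutators on $M_s=U(\mathfrak t_n)s\subset\mathcal E_n$. Write ${}^sx=sxs^{-1}$.

**Lemma 8.** *Let $n\ge4$ and $s\ne1$. If $x$ has degree one and ${}^sx\ne x$, then $\operatorname{ad}x$ is injective on $M_s$. Moreover, $H^1(\mathfrak t_n,M_s)=0$.*

*Proof.* We have $[x,us]=(xu-u\,{}^sx)s$. For the PBW filtration, the symbol of this operator is multiplication by $x-{}^sx$ on the symmetric algebra of $\mathfrak t_n$. This proves injectivity.

Relabel so that $s(1)=2$. Then $s$ moves every $t_{2j}$ with $j\ge3$. Put $x=\sum_{j\ge2}t_{1j}$ and $y=t_{23}$. These elements commute. The linear forms
$$x-{}^sx=\sum_{j\ge3}(t_{1j}-t_{2j})\qquad\text{and}\qquad y-{}^sy$$
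are independent, since the first involves at least four generators and the second exactly two. So they form a regular sequence in the symmetric algebra. By induction on the PBW filtration, the Koszul complex $M_s\to M_s^2\to M_s$ of $\operatorname{ad}x$ and $\operatorname{ad}y$ is exact in the middle.

Given a cocycle $D$, we may therefore subtract a coboundary and assume $Dx=0$. For $k,l\ge2$, the element $t_{kl}$ commutes with $x$. Hence $[x,Dt_{kl}]=0$, and so $Dt_{kl}=0$.

For $k\ge3$, choose $j\ge3$ with $j\ne k$. Then $[t_{2j},Dt_{1k}]=0$, so $Dt_{1k}=0$. Finally, $Dx=0$ gives $Dt_{12}=0$. ∎

We need one consequence:
$$\text{if }b=1+O(1)\in\mathcal E_n\text{ normalizes }\mathcal A_n,\text{ then }b\in\mathcal A_n.\tag{9}$$
Indeed, for $x\in\mathfrak t_n$ of degree one we have $bx=x'b$, where $x'=x+O(2)\in\mathcal A_n$. The component of $b$ in $\mathcal A_ns$ satisfies the same equation. Its lowest term therefore commutes with every such $x$, and it vanishes for $s\ne1$ by Lemma 8.

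**Proof of Theorem B for $B_n$.** Again the stated formula defines an expansion. Conversely, let $\rho$ be an expansion. Then $\rho(\alpha_{ij})=1+t_{ij}+O(2)$. Composing $\rho|_{P_n}$ with the inverse of an isomorphism from (F4) gives a continuous homomorphism $\theta:\mathcal A_n\to\mathcal E_n$ with $\theta(t_{ij})=t_{ij}+O(2)$.

Suppose that $\theta(t_{ij})\in\mathcal A_n+O(d+1)$ for all $i,j$, as holds for $d=1$. For $s\ne1$, let $D_st_{ij}\in M_s$ be the component of $\theta(t_{ij})$ of degree $d+1$. The defining relations of $\mathfrak t_n$, read in degree $d+2$, say that $D_s$ is a cocycle. By Lemma 8, $D_s=[\,\cdot\,,w_s]$ with $w_s$ of degree $d$.

Conjugating by $1+\sum_sw_s$ removes these components. The successive conjugations converge, so we may assume $\rho(P_n)\subset\mathcal A_n$. By the case of $P_n$, after a further conjugation we have $\rho|_{P_n}=\chi\rho_{\mu,\Phi}$.

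Each $\rho(\sigma_i)$ normalizes $\mathcal A_n$, which is the closed span of $\rho(P_n)$. So (9) gives $\rho(\sigma_i)\in\mathcal A_ns_i$. The $\alpha_{ij}$ are conjugate in $B_n$. Hence the abelianizations $\chi(\alpha_{ij})e^{\mu t_{ij}}$ of their images differ only by permutations of the indices. It follows that all the $\chi(\alpha_{ij})$ equal $\nu^2$ for a single $\nu\in1+c^2R$.

The representation $\rho'(\sigma_i)=\nu\rho_{\mu,\Phi}(\sigma_i)$ agrees with $\rho$ on $P_n$. So $z=\rho'(\sigma_i)^{-1}\rho(\sigma_i)\in\mathcal A_n$ centralizes $\mathcal A_n$, and hence lies in $1+cR$. Since $\sigma_i^2\in P_n$, we get $z^2=1$, so $z=1$. Thus $\rho=\rho'$.

Part (3) for $B_n$ follows from (9) and the case of $P_n$. ∎

**Proof of Theorem A.** Each $\rho_\Phi$ is universal by (1), and Theorem B(3) gives injectivity.

Let $\rho$ be universal. By Theorem B, $\rho=e^u\rho_\Phi e^{-u}$ with $\Phi$ over $K$ and $u\in\widehat{\mathfrak t}_n$. The normalization of the $v_i$ forces the linear term of $u$ to be $\Sigma_n$-invariant. That term is thus a multiple of $c$, and we may discard it.

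Suppose that $u\ne0$, and let $w$ be its lowest term, of degree at least two. Both $\rho$ and $\rho_\Phi$ map $P_k$ into $\mathcal A_k$. Comparing their values on the $\alpha_{ij}$ gives $[w,\mathfrak t_k]\subset\mathfrak t_k$ for all $k\le n$.

Take $k$ minimal with $w\in\mathfrak t_k$. Then $k\ge3$. Write $w=w'+w''$, with $w'\in\mathfrak t_{k-1}$ and $w''$ in the ideal of $\mathfrak t_k$ free on $t_{1k},\dots,t_{k-1,k}$. Then $[w'',\mathfrak t_{k-1}]$ lies both in that ideal and in $\mathfrak t_{k-1}$, so it vanishes.

Since $w''$ also commutes with the central element of $\mathfrak t_k$, it commutes with $\sum_{j<k}t_{jk}$. This sum belongs to a free generating set of the ideal, and $w''$ has degree at least two. Hence $w''=0$, contradicting minimality. So $u=0$ and $\rho=\rho_\Phi$. ∎

## 8. The automorphism group

**Lemma 9.** *For $m\ge5$, the group of graded automorphisms of $\mathfrak p_m$ is $K^\times\times\Sigma_m$.*

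*Proof.* Let $H$ and $H_I$ be the degree-one parts of $\mathfrak p_m$ and $\mathfrak p_I$. The resonance variety consists of those $\xi\in H^*$ for which some $\eta\notin K\xi$ makes $\xi\wedge\eta$ vanish on the kernel of the bracket $\Lambda^2H\to\mathfrak p_m$.

By the computation for the braid arrangement in [CS], this variety is the union of the $\binom m4$ planes $\pi_I^*H_I^*$ with $|I|=4$. The statement is defined over $\mathbb Q$, so it holds over $K$. A graded automorphism permutes these planes. It therefore preserves the function
$$N_m(h)=\#\{I:\ |I|=4,\ \pi_Ih\ne0\},\qquad h\in H.$$

We claim that $N_m(h)\ge\binom{m-2}2$ for $h\ne0$, and that for $m\ge5$ equality holds exactly for multiples of the $x_{ij}$. The case $m=4$ is clear, and $N_m(x_{ij})=\binom{m-2}2$.

Let $m\geq5$, and let $h_i$ be obtained from $h$ by forgetting $i$. By (F2), $h_i=h_j=0$ implies $h\in Kx_{ij}$. So if $h$ is not a multiple of a generator, at least $m-1$ of the $h_i$ are nonzero. Induction then gives
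$$N_m(h)=\frac1{m-4}\sum_iN_{m-1}(h_i)\ge\frac{(m-1)(m-3)}2>\binom{m-2}2.$$
This proves the claim.

A graded automorphism thus permutes the lines $Kx_{ij}$. Two distinct lines fail to commute exactly when their index pairs meet. For $m\ge5$, the only families of $m-1$ pairwise meeting pairs are those with a common index. So the permutation of lines comes from $\Sigma_m$. An automorphism fixing every line is scalar on $H$, by the relations $\sum_jx_{ij}=0$. ∎

**Proof of Theorem C(2).** A filtered automorphism of $\widehat U_m$ induces a graded automorphism of $U_m$, and hence of $\mathfrak p_m$. Inner automorphisms induce the identity. The automorphisms inducing the identity are the exponentials of the derivations that raise the filtration. By Lemma 9,
$$\operatorname{Out}(\widehat U_m)=(K^\times\times\Sigma_m)\ltimes\exp\prod_{d\ge1}HH^1(U_m)_d.$$
The isomorphism (7) preserves brackets by (F5), and $K^\times$ acts through the grading. It remains to show that $\Sigma_m$ acts trivially on $HH^1(U_m)_d$.

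For $m\ge6$, conjugation by the transposition $(4\,5)$ does not change $D_{\{1,2,3,m\}}$. So this transposition acts trivially by (7), and it normally generates $\Sigma_m$.

For $m=5$, the forgetful map $HH^1(U_6)_d\to HH^1(U_5)_d$ is $\Sigma_5$-equivariant. It is injective by Proposition 5, and both spaces have dimension $\dim\mathfrak g_d$. So it is bijective, and the action is again trivial.

Finally, the outer derivations of $\mathfrak p_m$ of degree $d$ inject into $HH^1(U_m)_d$ by (F3). They fill it because the $D_\psi$ preserve $\mathfrak p_m$. The same computation therefore gives $\operatorname{Out}(\widehat{\mathfrak p}_m)$. ∎
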